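\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cK{\mathcal K}
\def\cV{\mathcal V}
\def\cM{\mathcal M}
\def\eps{\varepsilon}
\def\pf{\noindent$\Box$ Proof. }
\def\qed{\hfill\rule{.2cm}{.2cm}\par\medskip}

\begin{document}

\title{A Short Proof of Large Deviations and Deadlock Asymptotics for Distributed Algorithms in a Markovian Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comets, Delarue and Schott proved a large deviations principle for a walk which is reflected in a cube, has position-dependent steps, and is driven by a finite Markov chain. We give a short proof of this theorem, including its uniformity in the initial state. A single likelihood ratio reduces the problem to a walk with constant coefficients and no boundary. We then obtain their asymptotics for the time and place of deadlock by a union bound. Finally, we prove their exponential limit law by regeneration at one state, which removes the contraction hypothesis of the original statement.
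\end{abstract}

{\footnotesize
\noindent{\bf Short Title:} Deadlock Asymptotics: a Short Proof

\noindent{\bf Key words and phrases:} Large deviations, reflected walk, Markovian environment, exit time, regeneration

\noindent{\bf AMS subject classifications:} Primary 60F10; secondary 60J10, 60K37

\tableofcontents}

\section{Introduction}

When $d$ processes draw on a common resource, their holdings perform a walk in a $d$-dimensional cube, and a deadlock occurs when the total reaches the available amount. The case of two stacks goes back to Knuth \cite{knuth}, Yao \cite{yao} and Flajolet \cite{flajolet}. Maier \cite{maier} treated state-dependent requests by large deviations. Comets, Delarue and Schott added a Markovian environment, first in a diffusive regime \cite{CDS1} and then in a stable one \cite{CDS}.

The main theorem of \cite{CDS} is the large deviations principle (LDP) for the reflected walk: Theorem 3.1 there, with its uniform version, Proposition 3.2. Its principal applications are the logarithmic asymptotics of the deadlock (Theorem 4.2) and an exponential limit law (Theorem 4.9). The LDP is proved by adapting Dupuis' theorem on recursive algorithms \cite{dupuis} to coefficients that depend on the past through the reflection. The first application follows the cycle construction of \cite{FW} and \cite[Section 5.7]{DZ}. The second requires a coupling and an additional hypothesis. We know of no later proof for this model. The general methods now available for slow-fast systems use stochastic control and weak convergence \cite{BDG,HLNW}, or comparison principles for Hamilton-Jacobi equations \cite{FK,KS}.

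We prove all three results directly, as Theorems \ref{th:ldp}, \ref{th:dead} and \ref{th:exp}. The only large deviations result we import is the G\"artner-Ellis theorem in $\R^d$. Each proof rests on one observation.
\begin{enumerate}
\item The position is a deterministic function of the past requests. The probability of a history is therefore an explicit product, in which we may freeze the position along a given path. This yields both bounds of the LDP at once, and the boundary needs no separate treatment.
\item The probability of a deadlock at a given step is controlled by the preceding time window of fixed length. Summing over the steps replaces the cycle construction.
\item The walk reaches one exact state, or a deadlock, in subexponential time. Regeneration at that state replaces the coupling, and the additional hypothesis disappears.
\end{enumerate}

The ingredients have classical origins. Freezing coefficients on short time intervals goes back to \cite{AR,FW}; see \cite{SW} for jump processes. Passing from local estimates to an LDP by compactness is standard \cite[Section 4.1.2]{DZ}, and \cite{BB} is a recent treatment of local estimates for paths with a state-independent rate. Introducing the unreflected path and applying the Skorohod map is taken from \cite{CDS}. The deterministic Lemma \ref{lem:det} and the upper bound on the deadlock time follow \cite[Chapter 4]{FW}. The final time window resembles a device used for invariant measures in \cite{sowers}. Exponential laws by recurrence to one state are due to Keilson \cite{keilson}; see \cite{FMNS} for general criteria. Our contribution is the shorter route and the removal of the extra hypothesis. We do not revisit the results of \cite{CDS} on exit paths or on the Hamilton-Jacobi equation.

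Section 2 describes the model. The LDP is proved in Section 3, and the deadlock is studied in Section 4. Section 5 applies the improved limit law to two stacks.

\section{The Model}

Throughout, $|\cdot|$ is the $\ell^1$ norm on $\R^d$, and $\|\psi\|=\sup_{t\le T}|\psi_t|$ for a path on $[0,T]$. Put
\[
Q=[0,1]^d,\qquad Q_m=Q\cap m^{-1}\mathbb Z^d,\qquad \cV=\{\pm e_1,\dots,\pm e_d\}.
\]
Let $P$ be a transition matrix on a finite set $E$, and let $p(x,i,\cdot)$ be a probability on $\cV$ for each $(x,i)\in Q\times E$.

The state at step $n$ is $(X_n,\xi_n)\in Q_m\times E$. Given the past, the next environment $\xi_{n+1}$ and the \emph{request} $v_n$ are independent, with laws $P(\xi_n,\cdot)$ and $p(X_n,\xi_n,\cdot)$. Then
\[
X_{n+1}=\begin{cases}X_n+v_n/m&\text{if this point lies in }Q,\\ X_n-v_n/m&\text{otherwise.}\end{cases}
\]
This is the walk of \cite{CDS}, divided by $m$. We write $\P_z$ for its law from the state $z=(x,i_0)$. Our estimates hold for all initial environments, so they also cover a random one. By construction,
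\begin{equation}\label{eq:product}
\P_z\{\xi_{n+1}=i_{n+1},\ v_n=w_n\ \text{ for }0\le n<b\}
=\prod_{n<b}P(i_n,i_{n+1})\,p(X_n,i_n,w_n),
\end{equation}
where, on the right, $X_n$ is determined by $x$ and $w_0,\dots,w_{n-1}$.

Let $\bar X$ and $Y$ be the paths which are affine between consecutive multiples of $1/m$ and satisfy
\[
\bar X_{n/m}=X_n,\qquad Y_{n/m}=X_0+(v_0+\dots+v_{n-1})/m .
\]
Both are $1$-Lipschitz. Their dependence on $m$ is left implicit.

\subsection{Assumptions}

The hypotheses are those of \cite{CDS}.

\medskip\noindent{\bf (A.1)} The functions $p(\cdot,i,v)$ are Lipschitz on $Q$.

\noindent{\bf (A.2)} They are strictly positive.

\noindent{\bf (A.3)} The matrix $P$ is irreducible; $\mu$ denotes its invariant probability.
\medskip

They are in force from now on. Set $c=\min p>0$ and $\gamma=\ln(1/c)>0$. By (A.1--2), there is a constant $\kappa$ such that
\begin{equation}\label{eq:loglip}
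|\ln p(x,i,v)-\ln p(y,i,v)|\le\kappa|x-y| .
\end{equation}
The averaged drift is $\bar f(x)=\sum_{i,v}\mu(i)\,p(x,i,v)\,v$.

\subsection{The Skorohod Map and the Averaged Flow}

A continuous path $\psi$ in $\R^d$ with $\psi_0\in Q$ has a unique decomposition $\psi=\phi+k$ with the following properties \cite{tanaka,LS}. The path $\phi$ is continuous and stays in $Q$. The path $k$ starts at $0$ and has bounded variation. Each coordinate of $k$ increases only when that coordinate of $\phi$ equals $1$, and decreases only when it equals $0$. The Skorohod map is $\Psi(\psi)=\phi$; it acts coordinatewise.

The first estimate below is known \cite{KLRS}, and the second is noted in \cite{CDS}.

\begin{lem}\label{lem:sko}
We have $\|\Psi(\psi)-\Psi(\psi')\|\le 2d\,\|\psi-\psi'\|$ and $\|\bar X-\Psi(Y)\|\le d/m$.
\end{lem}

\pf We work in one coordinate. Suppose that $\phi_t>\phi'_t$, and let $s$ be the smallest time such that $\phi>\phi'$ on $(s,t]$. On this interval $\phi>0$ and $\phi'<1$, so $k-k'$ is nondecreasing. Hence
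\[
(\phi-\phi')_t\le(\phi-\phi')_s+(\psi-\psi')_t-(\psi-\psi')_s .
\]
The first term on the right is $0$ if $s>0$, and it cancels the last one if $s=0$. Thus $(\phi-\phi')_t\le2\|\psi-\psi'\|$. The first estimate follows by symmetry.

The path $\Psi(Y)$ interpolates the walk which receives the same requests as $X$, but stays put when asked to leave $Q$. We show by induction that the two walks differ by at most $1/m$ in each coordinate. If neither is blocked, their difference does not change. If one is blocked at a face, both are within $1/m$ of that face and are asked to move towards it. Both are then still within $1/m$ of it after the step. \qed

Since $\Psi$ and $\bar f$ are Lipschitz, Picard iteration and Gronwall's lemma show that
\[
\chi^x=\Psi\Big(x+\int_0^{\cdot}\bar f(\chi^x_s)\,ds\Big),\qquad x\in Q,
\]
has a unique solution, which depends continuously on $x$. We call $\chi^x$ a \emph{flow line}.

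\section{Large Deviations Principle}

\subsection{The Frozen Walk}

Fix $x\in Q$. In the \emph{walk frozen at $x$}, the request $v_n$ has law $p(x,\xi_n,\cdot)$, and we simply add the requests: $S_b=v_0+\dots+v_{b-1}$. If $\xi_0=i$, the expectation of $e^{\langle\alpha,S_b\rangle}$ is the $i$th row sum of $\Gamma(x,\alpha)^b$, where
\[
\Gamma(x,\alpha)=\Big[P(i,i')\sum_{v\in\cV}p(x,i,v)\,e^{\langle\alpha,v\rangle}\Big]_{i,i'\in E}.
\]
Let $H(x,\alpha)$ be the logarithm of the Perron-Frobenius eigenvalue of this irreducible matrix. The eigenvalue is simple and has a positive eigenvector. Therefore $H(x,\cdot)$ is smooth, and $b^{-1}\ln\E\, e^{\langle\alpha,S_b\rangle}\to H(x,\alpha)$ for every $i$.

The G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} states that, whenever such a limit exists and is finite and differentiable on $\R^d$, the variables $S_b/b$ satisfy the LDP with speed $b$ and rate
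\[
L(x,v)=\sup_{\alpha\in\R^d}\{\langle\alpha,v\rangle-H(x,\alpha)\}.
\]

\begin{lem}\label{lem:L}
Let $D=\{v:|v|\le1\}$. Then $L(x,v)=\infty$ for $v\notin D$. On $Q\times D$, the function $L$ is continuous and takes values in $[0,\gamma]$. Moreover, $L(x,v)=0$ if and only if $v=\bar f(x)$.
\end{lem}

\pf The row sums of $\Gamma(x,\alpha)$ lie between $c\,e^{|\alpha|_\infty}$ and $e^{|\alpha|_\infty}$. Hence
\[
|\alpha|_\infty-\gamma\le H(x,\alpha)\le|\alpha|_\infty ,
\]
which gives $L\le\gamma$ on $D$ and $L=\infty$ off $D$. Since $H(x,\cdot)$ is convex and $H(x,0)=0$, we have $L\ge0$, with equality exactly at $v=\nabla_\alpha H(x,0)$. The left and right eigenvectors at $\alpha=0$ are $\mu$ and $\mathbf 1$, so this gradient is $\mu\,\nabla_\alpha\Gamma(x,0)\mathbf 1=\bar f(x)$.

Comparing entries by \eqref{eq:loglip} shows that $H$ is $\kappa$-Lipschitz in $x$. The same then holds for $L$ on $Q\times D$. In $v$, the function $L$ is convex and lower semicontinuous. For upper semicontinuity we use that $D$ is a polytope, as in \cite{GKR}. Given $v\in D$, there is $r>0$ such that every $w\in D$ with $|w-v|<r$ can be written $w=(1-t)v+tu$, with $u\in D$ and $t=|w-v|/r$. Then $L(x,w)\le L(x,v)+\gamma|w-v|/r$. \qed

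Let $\omega$ be a modulus of continuity of $L$ on the compact set $Q\times D$. For $u\in D$, $h>0$ and any initial environment, the walk frozen at $x$ thus satisfies, as $b\to\infty$,
\begin{equation}\label{eq:frozen}
e^{-b[L(x,u)+o(1)]}\le\P\{|S_b/b-u|<h\}\le e^{-b[L(x,u)-\omega(h)+o(1)]}.
\end{equation}

\subsection{The Reflected Walk}

Fix $T>0$. Let $\cK$ be the set of $1$-Lipschitz paths $\psi:[0,T]\to\R^d$ with $\psi_0\in Q$. It is compact for $\|\cdot\|$, and it contains $Y$. Define
\[
I(\psi)=\int_0^TL\big(\Psi(\psi)_t,\dot\psi_t\big)\,dt,\qquad
J_T(\phi)=\inf\{I(\psi):\psi\in\cK,\ \Psi(\psi)=\phi\},
\]
with $\inf\emptyset=\infty$. Put $J_T^x(\phi)=J_T(\phi)$ if $\phi_0=x$, and $J^x_T(\phi)=\infty$ otherwise. This is the action functional of \cite{CDS}, because an absolutely continuous $\psi$ which is not $1$-Lipschitz gives an infinite integral.

The LDP will follow from one local estimate.

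\begin{prop}\label{prop:local}
Let $\psi\in\cK$ and $\eps>0$.

\noindent{\rm(i)} There is $\delta>0$ such that, for large $m$ and all initial states $z$,
\[
\P_z\{\|Y-\psi\|<\delta\}\le e^{-m[I(\psi)-\eps]}.
\]
{\rm(ii)} For every $\delta>0$ and all states $z_m=(x_m,i_m)$ with $x_m\to\psi_0$, we have for large $m$
\[
\P_{z_m}\{\|Y-\psi\|<\delta\}\ge e^{-m[I(\psi)+\eps]}.
\]
\end{prop}

\pf Let $r\ge T$ be an integer, and put $h=T/r$, $t_j=jh$ and $\phi=\Psi(\psi)$. For $0\le j<r$, set
\[
y_j=\phi_{t_j}\in Q,\qquad u_j=(\psi_{t_{j+1}}-\psi_{t_j})/h\in D .
\]
In the first two steps, $h$ is fixed, $m$ is large, and the initial state $z$ satisfies $|X_0-\psi_0|\le h$.

\smallskip
\emph{First Step. Blocks.} The $j$th block consists of the steps $n$ with $\lfloor mt_j\rfloor\le n<\lfloor mt_{j+1}\rfloor$. Let $\bar v_j$ be the average of the requests in this block, and let
\[
A=\{|\bar v_j-u_j|<h\ \text{ for all }0\le j<r\}.
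\]
We have $\bar v_j=(Y_{t_{j+1}}-Y_{t_j})/h+O(1/(mh))$, with a deterministic bound on the error. Consequently,
\begin{equation}\label{eq:sandwich}
\{\|Y-\psi\|<h^2/3\}\ \subset\ A\ \subset\ \{\|Y-\psi\|\le(2T+3)h\}.
\end{equation}
The first inclusion is immediate. For the second, note that on $A$ the increments of $Y$ and $\psi$ over each $[t_j,t_{j+1}]$ differ by at most $2h^2$. Hence $|Y_{t_j}-\psi_{t_j}|\le h+2Th$, and the Lipschitz property adds at most $2h$ between the times $t_j$.

By \eqref{eq:sandwich} and Lemma \ref{lem:sko}, there is a constant $C=C(d,T)$ such that every sequence of requests in $A$ satisfies
\begin{equation}\label{eq:close}
|X_n-y_j|\le Ch\qquad\text{for all $j$ and all $n$ in the $j$th block.}
\end{equation}

\emph{Second Step. Freezing.} Define a probability $\tilde\P$ by replacing $X_n$ with $y_j$ in the product \eqref{eq:product}, for every $n$ in the $j$th block. There are at most $mT$ factors. By \eqref{eq:loglip} and \eqref{eq:close}, the two probabilities of each history in $A$ have ratio between $e^{-\kappa CThm}$ and $e^{\kappa CThm}$. Summing over these histories gives
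\[
e^{-\kappa CThm}\,\tilde\P(A)\le\P_z(A)\le e^{\kappa CThm}\,\tilde\P(A).
\]
Under $\tilde\P$, conditionally on the earlier blocks, the $j$th block is the walk frozen at $y_j$, run for $mh+O(1)$ steps from the current environment. The bounds \eqref{eq:frozen} are uniform in that environment, since $E$ is finite. Applying them to the $r$ blocks in turn, we obtain
\begin{equation}\label{eq:key}
\limsup_{m\to\infty}\ \max_{z:\,|X_0-\psi_0|\le h}\ \Big|\frac1m\ln\P_z(A)+h\sum_{j<r}L(y_j,u_j)\Big|\le\kappa CTh+T\omega(h).
\end{equation}

\emph{Third Step. Refining the blocks.} Let $r\to\infty$. If $\psi$ is differentiable at $t$, and $j$ is such that $t_j\le t<t_{j+1}$, then $(y_j,u_j)\to(\phi_t,\dot\psi_t)$. By Lemma \ref{lem:L} and bounded convergence,
\[
h\sum_{j<r}L(y_j,u_j)\to I(\psi).
\]
Thus, for any sufficiently small $h$, \eqref{eq:key} gives $|m^{-1}\ln\P_z(A)+I(\psi)|\le\eps$ for large $m$.

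Now use \eqref{eq:sandwich}. For (i), take $\delta=h^2/3$; initial states with $|X_0-\psi_0|>h$ give probability zero. For (ii), choose $h$ so small that, in addition, $(2T+3)h<\delta$. \qed

\begin{thm}\label{th:ldp}
Assume {\bf (A.1--3)}. The functional $J_T$ has compact level sets in $\mathcal C([0,T];Q)$. Let $F$ be a closed subset and $O$ an open subset of this space. If $z_m=(x_m,i_m)\in Q_m\times E$ and $x_m\to x$, then
\[
\limsup_{m\to\infty}\frac1m\ln\P_{z_m}\{\bar X\in F\}\le-\inf_FJ_T^x,\qquad
\liminf_{m\to\infty}\frac1m\ln\P_{z_m}\{\bar X\in O\}\ge-\inf_OJ_T^x .
\]
Moreover, for every compact $K\subset Q$, with $z$ ranging over $(K\cap Q_m)\times E$,
\begin{align}
\limsup_{m\to\infty}\frac1m\ln\sup_z\P_z\{\bar X\in F\}&\le-\inf_{x\in K}\inf_FJ_T^x,\label{eq:up}\\
\liminf_{m\to\infty}\frac1m\ln\inf_z\P_z\{\bar X\in O\}&\ge-\sup_{x\in K}\inf_OJ_T^x.\label{eq:low}
\end{align}
\end{thm}

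\pf \emph{Level sets.} If $\psi'\in\cK$ lies in the ball around $\psi$ given by (i), that ball contains a ball around $\psi'$. Applying (ii) to $\psi'$ yields $I(\psi')\ge I(\psi)-2\eps$. So $I$ is lower semicontinuous on the compact set $\cK$. Hence the infimum defining $J_T$ is attained when finite, and $\{J_T\le a\}=\Psi(\{I\le a\})$ is compact.

\emph{Lower bound.} Let $\psi\in\cK$ satisfy $\psi_0=x$ and $\Psi(\psi)\in O$. By Lemma \ref{lem:sko}, we have $\{\|Y-\psi\|<\delta\}\subset\{\bar X\in O\}$ for small $\delta$ and large $m$. Apply (ii) and optimize over $\psi$.

\emph{Upper bound.} Fix $\eps>0$. We attach an open ball to each $\psi\in\cK$. If $\psi_0=x$ and $\Psi(\psi)\in F$, then $I(\psi)\ge\inf_FJ^x_T$, and we take the ball given by (i). Otherwise, $Y_0\to x$ and Lemma \ref{lem:sko} provide a ball such that, for large $m$, $Y$ cannot lie in it when $\bar X\in F$. Finitely many of these balls cover $\cK$. Add their probabilities, and let $m\to\infty$ and then $\eps\to0$.

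\emph{Uniformity.} For each $m$, choose a state attaining the supremum in \eqref{eq:up}, or the infimum in \eqref{eq:low}. Extract a subsequence which realizes the upper, respectively lower, limit, and along which the positions converge in $K$. The two bounds just proved apply along this subsequence. \qed

\subsection{Law of Large Numbers}

\begin{cor}\label{cor:zero}
The zeros of $J_T$ are the flow lines. On a closed set containing no flow line, $J_T$ has a positive infimum. If $x_m\to x$, then $\|\bar X-\chi^x\|\to0$ in $\P_{z_m}$-probability.
\end{cor}

\pf The infimum defining $J_T$ is attained. So, by Lemma \ref{lem:L}, $J_T(\phi)=0$ exactly when $\phi=\Psi(\psi)$ for some $\psi\in\cK$ with $\dot\psi_t=\bar f(\phi_t)$ almost everywhere. This means $\phi=\chi^{\phi_0}$. The second assertion follows from the compactness of the level sets. For the same reason, $J^x_T$ has a positive infimum on $\{\phi:\|\phi-\chi^x\|\ge\eps\}$, and the upper bound gives the third. \qed

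\section{Analysis of the Deadlock}

Fix $\ell\in(0,d)$, and set
\[
G=\{x\in Q:|x|<\ell\},\qquad \partial G=\{x\in Q:|x|=\ell\},\qquad \bar G=G\cup\partial G .
\]
The deadlock occurs at the step
\[
N=\inf\{n\ge0:m|X_n|=\lfloor m\ell\rfloor\},
\]
that is, at the rescaled time $\tau=N/m$. Initial states are now taken in $\Sigma_m=(\bar G\cap Q_m)\times E$. The integer $m|X_n|$ changes by $\pm1$ at each step, so $\bar X$ stays in $\bar G$ up to time $\tau$. We use the following part of the stability hypothesis of \cite{CDS}.

\medskip\noindent{\bf (A.4)} The origin is an equilibrium of the flow. For every $x\in\bar G$, we have $\chi^x_t\in G$ for all $t>0$, and $\chi^x_t\to0$ as $t\to\infty$.
\medskip

The quasi-potential, its minimum on $\partial G$ and its minimizers there are
\[
V(y)=\inf\{J_T(\phi):T>0,\ \phi_0=0,\ \phi_T=y\},\qquad
\bar V=\inf_{\partial G}V,\qquad \cM=\{y\in\partial G:V(y)=\bar V\}.
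\]
We call $J_T(\phi)$ the \emph{cost} of $\phi$. Costs add under concatenation, since solutions of the Skorohod problem can be cut and glued. Flow lines cost nothing. The segment from $x$ to $y$, run at unit speed, costs at most $\gamma|x-y|$: take $\psi=\phi$ and use Lemma \ref{lem:L}. Consequently,
\begin{equation}\label{eq:V}
V(0)=0,\qquad|V(x)-V(y)|\le\gamma|x-y|,\qquad V(\phi_T)\le V(\phi_s)+J_T(\phi)\quad(0\le s\le T).
\end{equation}

\subsection{Time and Place of the Deadlock}

\begin{thm}\label{th:dead}
Assume {\bf (A.1--4)}. Then $0<\bar V<\infty$. Let $z_m=(x_m,i_m)\in\Sigma_m$ with $x_m\to x\in G$. Then $\E_{z_m}\tau=e^{m[\bar V+o(1)]}$ and, for every $\delta>0$,
\[
\P_{z_m}\{e^{m(\bar V-\delta)}<\tau<e^{m(\bar V+\delta)}\}\to1,\qquad
\P_{z_m}\{{\rm dist}(\bar X_\tau,\cM)<\delta\}\to1 .
\]
\end{thm}

The proof uses two lemmas. Write $B_\rho=\{y\in Q:|y|<\rho\}$.

\begin{lem}\label{lem:det}
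{\rm(i)} $\bar V>0$.

\noindent{\rm(ii)} Given $\rho>0$ and $a\ge0$, there is an integer $T$ such that every path $\phi:[0,T]\to\bar G$ with $J_T(\phi)\le a$ meets $B_\rho$.
\end{lem}

\pf (i) The paths $[0,1]\to\bar G$ which end on $\partial G$ form a closed set. By (A.4) it contains no flow line, so by Corollary \ref{cor:zero} their costs have a positive lower bound. Take any path from $0$ to $\partial G$, stop it at its first visit to $\partial G$, and precede it by a rest of unit length at $0$. This does not increase its cost, and its last unit of time is a path of the above kind.

(ii) By (A.4), the open sets $\{x:\chi^x_t\in B_\rho\}$, $t>0$, cover the compact set $\bar G$. So all flow lines from $\bar G$ meet $B_\rho$ before some integer time $T_0$. By Corollary \ref{cor:zero}, every path $[0,T_0]\to\bar G\setminus B_\rho$ costs at least some $a_0>0$. Take $T=jT_0$ with $ja_0>a$. \qed

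\begin{lem}\label{lem:window}
Let $\eps>0$ and $a>0$.

\noindent{\rm(i)} There is an integer $T$ such that, for large $m$ and all $z\in\Sigma_m$,
\[
\P_z\{N\le mT\}\ge e^{-m(\bar V+\eps)} .
\]
{\rm(ii)} There is an integer $T$ such that, for large $m$, all $z\in\Sigma_m$ and all $n\ge mT$,
\[
\P_z\{N\ge n,\ V(X_n)\ge a\}\le e^{-m(a-\eps)} .
\]
\end{lem}

\pf Put $\rho=\eps/(4\gamma)$.

(i) From $x\in\bar G$, follow the flow until it meets $B_\rho$, and then go straight to $0$. Continue along a fixed path from $0$ to $\partial G$ of cost at most $\bar V+\gamma\rho$. Then move towards $(1,\dots,1)$ for a positive distance of at most $\rho$. The total cost is at most $\bar V+3\gamma\rho$. By Lemma \ref{lem:det}(ii), the total duration is bounded by an integer $T$ independent of $x$. Extend the path to $[0,T]$ by the flow. It then belongs to the open set $O=\{\phi:\max_t|\phi_t|>\ell\}$. Since $\bar X\in O$ implies $N\le mT$, the claim follows from \eqref{eq:low} with $K=\bar G$.

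(ii) Take $T$ from Lemma \ref{lem:det}(ii), and consider the closed set
\[
F=\{\phi:[0,T]\to\bar G\ :\ V(\phi_T)\ge a\}.
\]
If $\phi\in F$ costs at most $a$, it meets $B_\rho$, and \eqref{eq:V} gives $a\le\gamma\rho+J_T(\phi)$. Therefore $\inf_FJ_T\ge a-\gamma\rho$. On the event in question, the piece of $\bar X$ over $[n/m-T,n/m]$ belongs to $F$. By the Markov property at the deterministic step $n-mT$, the probability is at most $\max_{z'\in\Sigma_m}\P_{z'}\{\bar X\in F\}$. This bound does not depend on $n$, and \eqref{eq:up} concludes the proof. \qed

\noindent$\Box$ Proof of Theorem \ref{th:dead}. We have $0<\bar V\le\gamma\ell$ by Lemma \ref{lem:det}(i) and \eqref{eq:V}. The factor $m$ between $N$ and $\tau$ is negligible on the exponential scale, so we work with $N$.

By Lemma \ref{lem:window}(i) and the Markov property, $N/(mT)$ is dominated by a geometric variable with mean $e^{m(\bar V+\eps)}$. As $\eps$ is arbitrary, this and Markov's inequality give
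\begin{equation}\label{eq:late}
\E_{z_m}N\le e^{m[\bar V+o(1)]},\qquad \P_{z_m}\{N>e^{mb}\}\to0\quad\text{for }b>\bar V .
\end{equation}

Next let $0<b<a$, and take $T$ from Lemma \ref{lem:window}(ii) with $\eps<a-b$. Summing over the possible values of $N$, we get
\begin{equation}\label{eq:early}
\P_{z_m}\{N\le e^{mb},\ V(X_N)\ge a\}\le\P_{z_m}\{N<mT\}+e^{mb}e^{-m(a-\eps)}\longrightarrow0 .
\end{equation}
Here $\P_{z_m}\{N<mT\}\to0$ by Corollary \ref{cor:zero}, since $\max_{t\le T}|\chi^x_t|<\ell$.

The point $X_N$ is within $1/m$ of $\partial G$, so $V(X_N)\ge\bar V-\gamma/m$. Choosing $b<a<\bar V$ in \eqref{eq:early} therefore shows that $\P_{z_m}\{N\le e^{mb}\}\to0$ for all $b<\bar V$. Together with \eqref{eq:late}, this proves both assertions on $\tau$.

Choosing instead $\bar V<b<a$, we deduce from \eqref{eq:late} and \eqref{eq:early} that $\P_{z_m}\{V(X_N)\ge a\}\to0$. So $V(X_N)\to\bar V$ in probability, while $|X_N|\to\ell$. Since $V$ is continuous on the compact set $\bar G$, it follows that ${\rm dist}(X_N,\cM)\to0$ in probability. \qed

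\subsection{The Exponential Limit Law}

Theorem 4.9 of \cite{CDS} assumes that $P^2$ is irreducible and that $p$ satisfies a contraction inequality, which is used to couple two walks. The first assumption is enough.

\begin{thm}\label{th:exp}
Assume {\bf (A.1--4)}, and let $P^2$ be irreducible. For $i\in E$, put
\[
T^i_m=\inf\{t>0:\P_{(0,i)}\{\tau>t\}\le e^{-1}\}.
\]
Let $z_m$ be as in Theorem \ref{th:dead}. Then, under $\P_{z_m}$, the variable $\tau/T^i_m$ converges in law to an exponential variable of mean $1$. Moreover, $\E_{z_m}\tau/T^i_m\to1$.
\end{thm}

\pf Let $o=(0,i)$, and define
\[
R=\inf\{n\ge1:(X_n,\xi_n)=o\},\qquad \eta=\min(N,R).
\]
We take $m$ so large that $\lfloor m\ell\rfloor\ge1$. Then $N\ne R$, and $\eta\ge1$ under $\P_o$.

\smallskip
\emph{First Step. Fast recurrence.} We claim that
\begin{equation}\label{eq:eta}
\max_{z\in\Sigma_m}\E_z\eta^2\le e^{o(m)}.
\end{equation}
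Fix $\rho\in(0,1)$, and take $T$ from Lemma \ref{lem:det}(ii) with $a=1$. Apply \eqref{eq:up} to the closed set of paths in $\bar G\setminus B_\rho$. For large $m$ and any $z\in\Sigma_m$, the walk reaches either a deadlock or $B_\rho$ within $mT$ steps, with probability at least $1/2$.

From $B_\rho$, a prescribed sequence of at most $\rho m$ requests leads to $0$. By \eqref{eq:product}, it has probability at least $c^{\rho m}$. Let $i'$ be the environment on arrival. Since $P^2$ is irreducible, $P^{2j}(i',i)>0$ for some $1\le j\le|E|$. Repeating the pair of requests $e_1,-e_1$ exactly $j$ times then leads to $o$ with probability at least $c^{2j}P^{2j}(i',i)$. This is bounded below by a constant $c_1>0$ independent of $i'$, $m$ and $\rho$.

With $T'=T+1+2|E|$, we have shown that
\[
\P_z\{\eta\le mT'\}\ge q_m:=\tfrac12c_1e^{-\gamma\rho m}\qquad\text{for all }z\in\Sigma_m .
\]
By the Markov property, $\eta/(mT')$ is dominated by a geometric variable with parameter $q_m$. Hence $\E_z\eta^2\le2(mT'/q_m)^2$. Since $\rho$ is arbitrary, \eqref{eq:eta} follows.

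\smallskip
\emph{Second Step. Starting from $o$.} Put $\theta_m=\E_oN$ and $\pi_m=\P_o\{N<R\}$. The strong Markov property at $R$ gives $\theta_m=\E_o\eta+(1-\pi_m)\theta_m$, that is, $\pi_m=\E_o\eta/\theta_m$. Theorem \ref{th:dead} gives $\theta_m=e^{m[\bar V+o(1)]}$ with $\bar V>0$. So, by \eqref{eq:eta},
\[
\eps_m:=\pi_m\,\E_o\eta^2\to0 .
\]
Fix $\lambda>0$ and put $s=\lambda/\theta_m$, so that $s\,\E_o\eta=\lambda\pi_m$ and $s\le\lambda\pi_m$. Set
\[
\alpha_m=\E_o[e^{-s\eta};N<R],\qquad\beta_m=\E_o[1-e^{-s\eta}].
\]
Then $\E_o[e^{-s\eta};R<N]=1-\alpha_m-\beta_m$. The strong Markov property gives
\[
\E_oe^{-sN}=\alpha_m+(1-\alpha_m-\beta_m)\,\E_oe^{-sN},\qquad\text{whence}\qquad
\E_oe^{-sN}=\frac{\alpha_m}{\alpha_m+\beta_m}.
\]
By the bounds $u-u^2/2\le1-e^{-u}\le u$ for $u\ge0$, and by the Cauchy-Schwarz inequality,
\begin{align*}
0\le\pi_m-\alpha_m&\le s\,\E_o[\eta;N<R]\le\lambda\pi_m\sqrt{\eps_m},\\
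0\le\lambda\pi_m-\beta_m&\le\tfrac12s^2\,\E_o\eta^2\le\tfrac12\lambda^2\pi_m\eps_m .
\end{align*}
Thus $\alpha_m/\pi_m\to1$ and $\beta_m/\pi_m\to\lambda$, so $\E_oe^{-\lambda N/\theta_m}\to1/(1+\lambda)$. Under $\P_o$, the variable $N/\theta_m$ therefore converges in law to an exponential variable of mean $1$. The limiting tail $e^{-t}$ is continuous and strictly decreasing, so $mT^i_m/\theta_m\to1$.

\smallskip
\emph{Third Step. Starting from $z_m$.} By Theorem \ref{th:dead} and \eqref{eq:eta},
\[
\P_{z_m}\{N<R\}\le\P_{z_m}\{N\le e^{m\bar V/2}\}+\P_{z_m}\{\eta>e^{m\bar V/2}\}\to0,
\qquad \E_{z_m}\eta/\theta_m\to0 .
\]
Under $\P_{z_m}$, the variable $N$ is distributed as $\eta+\mathbf 1_{\{R<N\}}N'$, where $N'$ is an independent variable with the law of $N$ under $\P_o$. Hence $N/\theta_m$ has the same limit law as in the second step, and its mean tends to $1$. As $\tau=N/m$ and $mT^i_m/\theta_m\to1$, the theorem follows. \qed

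\section{An Example with Two Stacks}

Consider the model of \cite[Section 5]{CDS}, which extends that of \cite{maier}. Here $d=2$ and
\[
p(x,i,\pm e_1)=\tfrac12\lambda_i\,[1\mp g_1(x_1)],\qquad
p(x,i,\pm e_2)=\tfrac12(1-\lambda_i)\,[1\mp g_2(x_2)],
\]
where $\lambda_i\in(0,1)$, and $g_1,g_2:[0,1]\to[0,1)$ are Lipschitz and positive on $(0,1]$. Along the flow, a positive coordinate decreases strictly towards $0$, and a zero coordinate stays at $0$. So (A.4) holds.

The exponential law is obtained in \cite{CDS} when $P^2$ is irreducible and $g_1',g_2'$ are bounded below by a positive constant. Theorem \ref{th:exp} requires nothing of these derivatives. In particular, it covers constant positive $g_1$ and $g_2$, for which the contraction inequality of \cite{CDS} fails.

{\small
\begin{thebibliography}{99}

\bibitem{AR} Azencott, R., Ruget, G.: M\'elanges d'\'equations diff\'erentielles et grands \'ecarts \`a la loi des grands nombres. {\it Z. Wahrsch. Verw. Gebiete} {\bf 38}, 1--54, 1977.

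\bibitem{BB} Borovkov, A.A., Borovkov, K.A.: On large deviation principles for general random processes. arXiv:2604.27485, 2026.

\bibitem{BDG} Budhiraja, A., Dupuis, P., Ganguly, A.: Large deviations for small noise diffusions in a fast Markovian environment. arXiv:1705.02948, 2017.

\bibitem{CDS1} Comets, F., Delarue, F., Schott, R.: Distributed algorithms in an ergodic Markovian environment. {\it Random Structures Algorithms} {\bf 30}, 131--167, 2007.

\bibitem{CDS} Comets, F., Delarue, F., Schott, R.: Large deviations analysis for distributed algorithms in an ergodic Markovian environment. arXiv:0712.2676, 2007.

\bibitem{DZ} Dembo, A., Zeitouni, O.: Large deviations techniques and applications. Second edition. Springer, New York, 1998.

\bibitem{dupuis} Dupuis, P.: Large deviations analysis of some recursive algorithms with state dependent noise. {\it Ann. Probab.} {\bf 16}, 1509--1536, 1988.

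\bibitem{FK} Feng, J., Kurtz, T.G.: Large deviations for stochastic processes. Amer. Math. Soc., Providence, 2006.

\bibitem{FMNS} Fernandez, R., Manzo, F., Nardi, F.R., Scoppola, E.: Asymptotically exponential hitting times and metastability: a pathwise approach without reversibility. {\it Electron. J. Probab.} {\bf 20}, no. 122, 2015.

\bibitem{flajolet} Flajolet, P.: The evolution of two stacks in bounded space and random walks in a triangle. Lecture Notes in Comput. Sci. 233, 325--340, Springer, 1986.

\bibitem{FW} Freidlin, M.I., Wentzell, A.D.: Random perturbations of dynamical systems. Springer, New York, 1984.

\bibitem{GKR} Gale, D., Klee, V., Rockafellar, R.T.: Convex functions on convex polytopes. {\it Proc. Amer. Math. Soc.} {\bf 19}, 867--873, 1968.

\bibitem{HLNW} Hult, H., Lindhe, A., Nyquist, P., Wu, G.-J.: A weak convergence approach to large deviations for stochastic approximations. arXiv:2502.02529, 2025.

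\bibitem{keilson} Keilson, J.: Markov chain models: rarity and exponentiality. Springer, New York, 1979.

\bibitem{knuth} Knuth, D.E.: The art of computer programming, Vol. 1. Addison-Wesley, 1973.

\bibitem{KS} Kraaij, R.C., Schlottke, M.C.: A large deviation principle for Markovian slow-fast systems. arXiv:2011.05686, 2020.

\bibitem{KLRS} Kruk, {\L}., Lehoczky, J., Ramanan, K., Shreve, S.: An explicit formula for the Skorokhod map on $[0,a]$. {\it Ann. Probab.} {\bf 35}, 1740--1768, 2007.

\bibitem{LS} Lions, P.-L., Sznitman, A.-S.: Stochastic differential equations with reflecting boundary conditions. {\it Comm. Pure Appl. Math.} {\bf 37}, 511--537, 1984.

\bibitem{maier} Maier, R.: Colliding stacks: a large deviations analysis. {\it Random Structures Algorithms} {\bf 2}, 379--420, 1991.

\bibitem{SW} Shwartz, A., Weiss, A.: Large deviations for performance analysis. Chapman \& Hall, London, 1995.

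\bibitem{sowers} Sowers, R.: Large deviations for the invariant measure of a reaction-diffusion equation with non-Gaussian perturbations. {\it Probab. Theory Related Fields} {\bf 92}, 393--421, 1992.

\bibitem{tanaka} Tanaka, H.: Stochastic differential equations with reflecting boundary condition in convex regions. {\it Hiroshima Math. J.} {\bf 9}, 163--177, 1979.

\bibitem{yao} Yao, A.: An analysis of a memory allocation scheme for implementing stacks. {\it SIAM J. Comput.} {\bf 10}, 398--403, 1981.

\end{thebibliography}}

\end{document}
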